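# Exact spectral rigidity of pseudointegrable billiards with shallow steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the spectral rigidity $\Delta_3(L)$ of the exact Neumann spectrum of staircase billiards of any genus $g$, averaged over the two side lengths. At wavenumber $k$, for step heights $d_i$ up to order $k^{-2/3}$ and windows of $k^{2/3+c}\le L\le k^{1-c}$ levels, we prove $\Delta_3(L)\simeq\chi L/15$ and give $\chi$ explicitly. No smoothing, trace formula or diagonal approximation is assumed, and diffraction is included. For one step with $kd\le\pi$, the slope is $\chi=1-4kd/\pi^2+(kd)^2/\pi^2$. The Poisson value is recovered if and only if all $kd_i\to0$. For generic steps of many wavelengths, $\chi$ tends to $2/(g+1)$.

## I. Introduction

The level statistics of a quantum billiard reflects its classical motion. The spectral rigidity [1] is expected to grow as $L/15$ for integrable systems and logarithmically for chaotic ones [2]. Rational polygons with salient corners belong to neither class. Their orbits lie on surfaces of genus $g>1$, and they are called pseudointegrable [3].

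Mellenthin and Russ [4] studied rectangles with one or two steps numerically. They found a linear rigidity whose slope approaches the integrable one for small steps and falls quickly as the steps grow. Their data indicated that the diagonal approximation works and that diffraction is weak. They also expected many small corners to move the curves towards the chaotic one, as seen numerically in [5].

Slopes have since been calculated for barrier billiards [6], extending earlier results for certain triangles and for a rectangle with a flux line [7]. These calculations assume the diagonal approximation and discard diffraction on heuristic grounds. Other work treats related random matrices [8] and discontinuous quantum maps [9,10]. Rigorous results for the exact spectrum are available for flat tori [11,12]. We know of no published proof of the slope for a pseudointegrable billiard.

Here we give such a proof for shallow steps, together with the full dependence on the step heights. Fix $g\ge2$ and $0=\xi_0<\dots<\xi_g=1$, with $1,\xi_1,\dots,\xi_{g-1}$ linearly independent over $\mathbb Q$. The billiard $\Omega$ is the union of the rectangles
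$$[\xi_{i-1}X,\xi_iX]\times[-h_iY,Y],\qquad i=1,\dots,g .$$
Its step heights are $d_i=|h_{i+1}-h_i|Y$, and its genus is $g$ when none of them vanishes. With $N(E)$ the number of Neumann eigenvalues below $E$, put
$$\Delta_3(L)=\min_{c_0,c_1}\int_{-1/2}^{1/2}\Big|N\Big(k^2+\frac{4\pi L\sigma}{|\Omega|}\Big)-c_0-c_1\sigma\Big|^2d\sigma. \tag{1}$$
Brackets denote the average over $(X,Y)$ with a fixed continuous probability density of compact support in $(0,\infty)^2$. This amounts to averaging over the energy and the aspect ratio.

**Theorem.** *Fix $0<c<1/6$. As $k\to\infty$, uniformly for $0<h_i\le k^{-2/3}$ and $k^{2/3+c}\le L\le k^{1-c}$,*
$$\langle\Delta_3(L)\rangle=\big(\langle\chi\rangle+o(1)\big)\frac L{15},\qquad \chi=\sum_{\mathbf e\in\{-1,0,1\}^{g-1}}p_{\mathbf e}\,B(k\,\mathbf e\cdot\mathbf d). \tag{2}$$
*Here, if $\mathbf e$ has $j$ nonzero entries,*
$$p_{\mathbf e}=2^{1-j}\frac{j!\,(g-j)!}{(g+1)!},\qquad B(x)=\frac6{\pi^2}\sum_{r\ge1}\frac{J_0(2rx)}{r^2}. \tag{3}$$

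Section II evaluates the periodic orbit sum. Section III expresses the exact level staircase through a transfer operator. Section IV shows that different directions of motion contribute separately and computes their contributions. Section V completes the proof and discusses the slope. Section VI summarizes the results and their limits.

## II. Calculation of the periodic orbits

We count orbits in the spirit of [7,9]. Put $x_i=\pi\xi_i$. Let $\phi$ be the even, $2\pi$-periodic function equal to $\phi_i$ on $(x_{i-1},x_i)$, and write $f=e^{i\phi}$ and $\gamma_i=\phi_{i+1}-\phi_i$. An orbit that advances by $\beta$ between reflections at the stepped wall has, after $t$ reflections, the mean amplitude
$$c_t(\beta)=\frac1{2\pi}\int_0^{2\pi}\prod_{l=1}^tf(x+l\beta)\,dx .$$
We have $|c_t|\le1$. Since $f$ has bounded variation,
$$|c_t(\beta)-c_t(\beta')|\le Ct^2|\beta-\beta'|. \tag{4}$$

The orbit closes when $\beta=2\pi j/t$. If $j/t$ has reduced denominator $q$ and $t=rq$, then $c_t$ depends only on $q$ and $r$. Call it $c(q,r)$. With Euler's function $\varphi$, define
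$$K_t=\sum_{q|t}\frac{\varphi(q)}t\,|c(q,t/q)|^2\le1 .$$
We claim that, uniformly in $\gamma$,
$$\lim_{T\to\infty}\frac1T\sum_{t\le T}K_t=\overline K(\gamma):=\frac6{\pi^2}\sum_{r\ge1}\frac1{r^2}\sum_{\mathbf e}p_{\mathbf e}\cos(r\,\mathbf e\cdot\gamma). \tag{5}$$

The phase $\Phi=\sum_{l=1}^q\phi(x+2\pi l/q)$ is an even, $2\pi$-periodic function of $y=qx$. Write $qx_i=s_iy_i \pmod{2\pi}$, with $s_i=\pm1$ and $0<y_i<\pi$. On $(0,\pi)$, $\Phi$ jumps by $s_i\gamma_i$ at $y_i$, and
$$c(q,r)=\frac1\pi\int_0^\pi e^{ir\Phi}\,dy .$$
Thus $|c(q,r)|^2$ is a continuous function of the point $(qx_i)_i$ of the torus. By Weyl's theorem, these points are equidistributed as $q$ runs through the multiples of any fixed integer. In the limit, all $y_i$ and $s_i$ are therefore independent and uniform.

Write $|c|^2$ as a double integral over $y,y'$. Set $e_i=s_i$ if $y_i$ lies between $y$ and $y'$, and $e_i=0$ otherwise. The variable $s=|y-y'|/\pi$ has density $2(1-s)$, so $\mathbf e$ has probability
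$$\int_0^1 2(1-s)\,(s/2)^j(1-s)^{g-1-j}\,ds=p_{\mathbf e}.$$
The mean of $|c|^2$ is thus $\sum_{\mathbf e} p_{\mathbf e}\cos(r\,\mathbf e\cdot\gamma)$. By Möbius inversion, the weight $\varphi(q)/q$ multiplies this mean by $6/\pi^2$. Finally,
$$\frac1T\sum_{t\le T}K_t=\sum_r\frac1{rT}\sum_{q\le T/r}\frac{\varphi(q)}q|c(q,r)|^2 .$$
The $r$th term is at most $r^{-2}$. It is periodic and Lipschitz in $\gamma$, uniformly in $T$. This proves (5).

## III. Calculation of the level staircase

Rescale $\Omega$ to $0<x<\pi$, $-h(x)<y<1$, where $h=h_i$ on $(x_{i-1},x_i)$. Put
$$a=EY^2,\qquad b=(\pi Y/X)^2,\qquad \kappa(p)=\sqrt{a-bp^2},\qquad \nu=\sqrt{a/b}.$$
Then $N=N(a,b)$ is the negative index of the form $\int|\psi_y|^2+b|\psi_x|^2-a|\psi|^2$. We have $a\asymp k^2$ and $b\asymp1$. The window in (1) has length $\Delta=4L\sqrt b\,(1+o(1))$ in the variable $a$.

Let $\mathcal D[F]$ be the minimum in (1) for the function $F(a+\sigma\Delta,b)$, with complex $c_0,c_1$ allowed. Its square root is a seminorm bounded by the $L^2(d\sigma)$ norm. The product $\Delta\mathcal D$ increases with $\Delta$. By splitting the ensemble into narrow ranges of $b$, we may therefore take $\Delta\asymp L$ constant and prove
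$$\langle\mathcal D[N]\rangle=\Big\langle\frac{\Delta\chi}{60\sqrt b}\Big\rangle+o(L). \tag{6}$$
For the function $e^{ix\sigma}$, the minimum is Berry's orbit selection function $G(x)$ [2]. It satisfies
$$G(x)\lesssim\min(1,x^4),\qquad\int_0^\infty G(x)\,x^{-2}dx=\frac\pi{15}. \tag{7}$$

We write $F\prec F'$, or $F=O_\prec(F')$, if $|F|\le C_\eta k^\eta F'$ for every $\eta>0$. For operators, $S\equiv S'$ means that, for every $A$, the difference is an operator of rank $\prec1$ plus one of norm $O(k^{-A})$. This relation is preserved by sums, products and inverses with polynomially bounded norms.

### A. Three estimates

Let $P=(-\partial_x^2)^{1/2}$ on $(0,\pi)$ with Neumann conditions. Its eigenvalues are $n=0,1,\dots$. Let $Q$ be the same operator with the interval cut at the points $x_i$. Its eigenvalues are denoted by $q$, and it commutes with $h$. For an interval $I\subset[0,Ck]$, write $\Pi_I=1_I(P)$ and $\tilde\Pi_I=1_I(Q)$.

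The first estimate is
$$\Pi_I\equiv\tilde\Pi_I,\qquad(1+Q)(1-\tilde\Pi_{[0,u]})\Pi_{[0,u]}\equiv0,\qquad \Pi_I\kappa(P)^{-1/2}\tilde\Pi_I\equiv\Pi_I\kappa(Q)^{-1/2}\tilde\Pi_I, \tag{8}$$
where $u\le Ck$ and the last relation assumes $\kappa\ge1$ on $I$. It expresses the familiar low numerical rank of Cauchy matrices [13].

Indeed, by Green's formula, the overlap of two modes times $n^2-q^2$ is a sum of $g-1$ products. Each has a factor $O(n)$ depending only on $n$ and a factor $O(1)$ depending only on $q$. Apart from diagonal factors and $O(1)$ rows and columns, we must therefore approximate two kernels:

- $1/(x+y)$, where $x\ge1$ and $y\ge0$ are the distances of $n^2$ and $q^2$ from the square of a cut point lying between $n$ and $q$;
- $(x^{-1/4}-y^{-1/4})/(x-y)$, where $x=\kappa(n)^2$ and $y=\kappa(q)^2$.

In both cases $x\le Ck^2$ (in the first, $x$ refers to the mode below the cut). Taylor expansion to order $O(\log k)$ on each dyadic interval of $x$ gives rank $O(\log^2k)$. The error is $k^{-A}$, relative in the first case and absolute in the second. It is small in Hilbert–Schmidt norm, since the entries are $O(k^C/(n+q))$ for large indices. This proves (8).

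The second estimate concerns matrices $T\equiv T'$ of size $O(k)$, with norms at most $k^C$ and real parts at least $k^{-C}$:
$$\operatorname{tr}\log T-\operatorname{tr}\log T'\prec1. \tag{9}$$
The difference equals $\int_0^\infty\operatorname{tr}[(T'+s)^{-1}-(T+s)^{-1}]\,ds$. Up to a negligible error, the operator in brackets has rank $\prec1$ and norm $\lesssim\min\{(s+k^{-C})^{-1},k^Cs^{-2}\}$. The integral costs only a logarithm.

The third estimate bounds the trace norm. If $\|T\|\le2$ and $\operatorname{Re}T\ge s_0>0$, then
$$\|T^{-1}\|_1\le8\sum_{s=2^js_0\le4}\operatorname{Re}\operatorname{tr}(T+s)^{-1},\qquad j=0,1,\dots. \tag{10}$$
In fact, $\operatorname{Re}\operatorname{tr}(T+s)^{-1}\ge s\|(T+s)^{-1}\|_{\rm HS}^2$. So $T$ has at most $4s\operatorname{Re}\operatorname{tr}(T+s)^{-1}$ singular values not exceeding $s$. Dyadic summation gives (10).

### B. The transfer operator

We use a transfer operator of the type introduced in [14]. With $\rho=1-k^{-100}$ and $I\subset[0,\nu)$, define
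$$U_I=\Pi_Ie^{2i\kappa(P)}\,\tilde\Pi_Ie^{2ih\kappa(Q)}\,\Pi_I,\qquad\Psi_I=\operatorname{tr}\log(1-\rho U_I).$$
Each $U_I$ is a contraction. If $I$ is the disjoint union of intervals $I'$ and $I''$, then (8) gives $U_I\equiv U_{I'}\oplus U_{I''}$. Hence
$$\Psi_I-\Psi_{I'}-\Psi_{I''}\prec1,\qquad\Psi_I\prec1+|I|. \tag{11}$$

We now show that, for fixed $b$ and outside a set of $a$ of measure $O(k^{-7})$,
$$N=\bar N-\frac1\pi\operatorname{Im}\Psi_{[0,u]}+O_\prec(k^{1/3}+\nu-u) \tag{12}$$
for every $0\le u\le\nu-1$, where
$$\bar N=\frac\nu2+\frac1\pi\sum_{n<\nu}\kappa(n)+\frac1\pi\sum_{q<\nu}h\kappa(q).$$
In the last sum, $h$ is the depth belonging to the mode $q$. By (11) it suffices to take $u=\lfloor\nu\rfloor-1$. Write $\Pi,\tilde\Pi$ for the projections belonging to $[0,u]$.

*Step 1: separating the steps.* Slit the domain along $x=x_i$, $y<0$. Let $\tilde H$ be the Neumann operator $-\partial_y^2-b\partial_x^2$ on the slit domain, with counting function $\tilde N\ge N$.

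Fix $\eta>0$ and an integer $m$. For $j\le m$, let $D_j$ be the part of the domain where $y<j/k$ and some $|x-x_i|<j/k$. Divide these sets into $O(k^{1/3+2\eta})$ rectangles of diameter at most $k^{-1-\eta}$ that do not cross the slits. Within the spectral subspace $\tilde H<a$, require that $\psi,\tilde H\psi,\dots,\tilde H^m\psi$ have mean zero on every rectangle.

Poincaré's inequality and integration by parts with a cutoff give
$$k^{\eta}\|\psi\|_{D_j}\lesssim k^{-1}\|\nabla\psi\|_{D_j}\lesssim\|\psi\|_{D_{j+1}}+\|k^{-2}\tilde H\psi\|_{D_{j+1}},$$
and likewise for the functions $\tilde H^l\psi$. Iterating with $m$ large makes $\psi$ smaller than any prescribed power of $k$ in $H^1(D_1)$. We may then cut $\psi$ off near the slits. The min–max principle yields
$$\tilde N(a)\le N(a+k^{-10})+O_\prec(k^{1/3}).$$
Outside a set of measure $O(k^{-8})$ we have $N(a+k^{-10})=N(a)$, so $N=\tilde N+O_\prec(k^{1/3})$.

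*Step 2: matching at $y=0$.* Decompose each function into one that vanishes on $y=0$ and a solution of the wave equation on either side. The two parts are orthogonal for the form, so as in [15],
$$\tilde N=\sum_{n<\nu}\mathrm n(\kappa(n))+\sum_{q<\nu}\mathrm n(h\kappa(q))+n_-(\Lambda),$$
$$\Lambda=\Lambda^++\Lambda^-,\qquad\Lambda^+=-\kappa(P)\tan\kappa(P),\qquad\Lambda^-=-\kappa(Q)\tan h\kappa(Q).$$
Here $\mathrm n(x)$ is the integer nearest to $x/\pi$, and $n_-$ is the negative index. We exclude the values of $a$ at which some tangent exceeds $k^{10}$ in modulus. They have measure $O(k^{-7})$.

Let $\Lambda_0=\Pi(\Lambda^++\tilde\Pi\Lambda^-)\Pi$ on the range of $\Pi$. Only $O(1)$ modes lie in $(u,\nu+1]$. Above $\nu+1$ we have $\Lambda^+\ge1$ and $0\le\Lambda^-\le CQ$. By (8), $\Pi\Lambda\Pi\equiv\Lambda_0$, and $\Lambda$ is bounded below by an operator $\equiv\Lambda_0+(1-\Pi)$. Therefore
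$$n_-(\Lambda_0+k^{-10})-O_\prec(1)\le n_-(\Lambda)\le n_-(\Lambda_0-k^{-10})+O_\prec(1).$$

Between poles and changes of $u$, differentiation gives $\partial_a\Lambda_0\le-1/4$. There are $O(k^2)$ such intervals and $O(k)$ eigenvalues. Outside measure $O(k^{-7})$, $\Lambda_0$ thus has no eigenvalue in $[-k^{-10},k^{-10}]$, and $n_-(\Lambda)=n_-(\Lambda_0)+O_\prec(1)$.

*Step 3: factorization.* The matrix $\Lambda'=\kappa(P)^{-1/2}\Lambda_0\kappa(P)^{-1/2}$ has the same index as $\Lambda_0$, and $\|\Lambda'^{-1}\|\lesssim k^{11}$. By (8),
$$\Lambda'\equiv\Lambda'':=-\Pi[\tan\kappa(P)+\tilde\Pi\tan h\kappa(Q)]\Pi .$$
Put $V=\sqrt\rho\,\Pi e^{2i\kappa(P)}$, $\tilde V=\sqrt\rho\,\tilde\Pi e^{2ih\kappa(Q)}$ and $W=\Pi\tilde V\Pi$. On the range of $\Pi$, let
$$T_1=\frac{1-V}{1+V}+\Pi\tilde\Pi\frac{1-\tilde V}{1+\tilde V}\Pi,\qquad T_2=T_1+i(\Lambda'-\Lambda'').$$
Then $T_1=i\Lambda''+O(k^{-80})$, so $T_2=i\Lambda'+O(k^{-80})$. Also $\operatorname{Re}T_2\ge k^{-100}/4$. It follows that
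$$n_-(\Lambda_0)=\tfrac12\operatorname{rank}\Pi-\tfrac1\pi\operatorname{Im}\operatorname{tr}\log T_2+o(1).$$
By (8),
$$T_2\equiv\frac{1-V}{1+V}+\frac{1-W}{1+W}=2(1+V)^{-1}(1-VW)(1+W)^{-1},$$
and $VW=\rho U_{[0,u]}$. The traces of the logarithms add, as is seen by deforming $(V,W)$ linearly to zero. Now use (9), the relation $W\equiv\tilde V$, and
$$\arg(1+\sqrt\rho\,e^{2ix})=x-\pi\,\mathrm n(x)+O(k^{-80})\qquad(|\tan x|\le k^{10}).$$
The integers $\mathrm n$ cancel those of Step 2, which proves (12).

The term $\bar N$ is almost linear in the window. Its last sum varies by $O(k^{-2/3}L)=O(k^{1/3})$. In its first sum, the terms with $\nu-n\ge1/2$ have total second derivative $O(k^{-3/2})$ in $a$. The remaining term, with $z=|\nu-n|$, contributes $O(\min\{L,L^4(kz)^{-3}\})$ to $\mathcal D$. Since $z$ has bounded density,
$$\langle\mathcal D[\bar N]\rangle\lesssim L^2/k+k^{2/3}=o(L). \tag{13}$$

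## IV. The diagonal approximation

Put $\epsilon=c/100$ and $n_0=k^{1-\epsilon}$, and fix a small $\delta>0$. Let $\lambda_j=2^{-j}\delta k$ for $0\le j\le J$, with $\lambda_J\asymp k^{1/3+c/4}$. Evaluating $\nu$ at the centre of the window, put
$$u_j=\lambda_j(\lfloor\nu/\lambda_j\rfloor-1),\qquad\text{so that}\qquad\lambda_j\le\nu-u_j<2\lambda_j .$$
We divide $[0,u_J]$ into zones $Z$ and give each a scale $R$:

- the zone of nearly normal incidence $[0,n_0]$, with $R=k$;
- the main zone $(n_0,u_0]$, with $R=k$;
- the grazing zones $(u_{j-1},u_j]$, of length $\asymp\lambda_j$, with $R=\sqrt{k\lambda_j}$.

The zone ending at $u_j$ is a fixed interval on each parameter patch $l\lambda_j\le\nu<(l+1)\lambda_j$. Work on one patch, and let $u$ be the upper end of $Z$. With $a_*=a-bu^2$ and $\ell(p)=u^2-p^2$,
$$\kappa(p)^2=a_*+b\,\ell(p),\qquad a_*\asymp R^2,\qquad0\le\ell\lesssim R^2\ \text{ on }Z.$$
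Let $w\ge0$ be a fixed smooth function of $(a_*/R^2,b)$ with compact support in $(0,\infty)^2$, and write
$$\langle F\rangle_w=R^{-2}\int w^2F\,da\,db .$$
Constants may depend on $\delta$ in the main zone. In the grazing zones they are independent of $\delta$ and $j$.

### A. Different directions are uncorrelated

Say that $F$ *belongs to* an interval $I\subset Z$ if it is a finite linear combination of functions
$$\Psi_{I'}\quad\text{or}\quad\operatorname{tr}[(1+s-\rho U_{I'})^{-1}-(1+s)^{-1}],\qquad I'\subset I,\ s\ge0.$$
Shifts of $a$ by $O(L)$ are allowed. Let $(\tau,\mu)$ be the Fourier variables dual to $(a_*,b)$. There are $c_1,C>0$ such that, for all $\eta,A>0$, the transform of $wF$ is $O(k^{-A}(1+|\tau|+|\mu|)^{-2})$ outside the region
$$c_1/R\le\tau\le k^C,\qquad\operatorname{dist}(\mu,\tau\ell(I))\le k^\eta. \tag{14}$$

To prove this, note that $U_{I'}$ remains a holomorphic contraction for complex parameters with $\operatorname{Im}\kappa\ge0$ on $I$. There $|F|\le k^C\exp(-2\min_I\operatorname{Im}\kappa)$.

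We use a standard fact. Suppose $H(z)$ is holomorphic for $0\le\operatorname{Im}z\le1$ above the support of a smooth bump $\zeta$, and $|H|\le H_0e^{-D\operatorname{Im}z}$. Then $\int\zeta H=O(H_0D^{-A})$. This follows from Green's formula applied to $H(x+iy)\sum_{j\le A}\zeta^{(j)}(x)(iy)^j/j!$.

Let $\ell_\pm$ be the extremes of $\ell(I)$. Apply the fact to $Fe^{-i\tau a_*-i\mu b}$ along the directions
$$(-\ell_-,1),\qquad(\ell_+,-1),\qquad(R^2,0)$$
in the $(a_*,b)$ plane. All three preserve $\operatorname{Im}\kappa\ge0$, and $w$ has bounded derivatives along them. The first two give decay for $\mu<\tau\ell_--k^\eta$ and for $\mu>\tau\ell_++k^\eta$. Along the third, $\operatorname{Im}\kappa\ge c_1R\operatorname{Im}z$, which gives decay for $\tau<c_1/R$. Frequencies beyond a fixed power of $k$ are removed by integration by parts, since derivatives of order $j$ of $F$ are $O(k^{C(j+1)})$. This proves (14).

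Plancherel's theorem has two consequences, each valid up to $O(k^{-A})$. First, $\langle FF'\rangle_w=0$ because $\tau>0$ in (14). Hence
$$\langle\mathcal D[\operatorname{Im}F]\rangle_w=\tfrac12\langle\mathcal D[F]\rangle_w. \tag{15}$$
Second, functions belonging to intervals above $n_0$ at distance at least $k^{2\epsilon}$ are orthogonal, because their regions (14) are disjoint. Orthogonality also holds for the form $\mathcal D$, since shifts are allowed.

In the main and grazing zones, put
$$M=k^{10\epsilon}(1+R/L).$$
The lower bounds on $L$ and $\lambda_J$ give
$$M^3k^2\lesssim R^3. \tag{16}$$
Bisect $Z$ repeatedly until the pieces have length $\asymp M$. Then remove a margin of length $k^{2\epsilon}$ from both ends of each piece. We call the resulting intervals *blocks*.

By (11), each bisection changes $\Psi$ by $O_\prec(1)$, and each removal of margins changes it by $O_\prec(k^{2\epsilon})$. Each change belongs to the interval concerned. At any one level, the changes of non-adjacent intervals are orthogonal. There are $O(\log k)$ levels, so
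$$\Big\langle\mathcal D\Big[\Psi_Z-\sum_{\text{blocks}}\Psi_I\Big]\Big\rangle_w\prec k^{4\epsilon}\frac{|Z|}M\le k^{-6\epsilon}\frac{|Z|L}R. \tag{17}$$
The block terms $\Psi_I$ are mutually orthogonal, so they can be evaluated separately.

### B. A single block

Let $I$ be a block with left end $p_0$, containing $m\asymp M$ integers. Use the variables
$$\alpha=2\kappa(p_0),\qquad\beta=2\kappa'(p_0)=-4bp_0/\alpha .$$
Since $da\,db=\alpha^2\,d\alpha\,d\beta/(8p_0)$, the average has a density $v(\alpha,\beta)\lesssim1/(R\beta_0)$, where $\beta_0=p_0/R$. This density is supported on $\alpha\asymp R$, $|\beta|\asymp\beta_0$ and is smooth on those scales. We have $\beta_0\gtrsim k^{-\epsilon}$ in the main zone and $\beta_0\gtrsim1$ in the grazing zones.

Put $\bar\alpha=2\pi\lfloor\alpha/2\pi\rfloor$, $\omega=2\Delta/\bar\alpha\asymp L/R$ and $\phi_i=h_i\bar\alpha$. At the point $a+\sigma\Delta$ and for $p\in I$, Taylor's formula gives
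$$2\kappa(p)=\alpha+\sigma\omega+\beta(p-p_0)+O(M^2k^2/R^3),$$
$$2h_i\kappa(p)=\phi_i+O(k^{1/3}M/R).$$
Both errors are $O(1/M)$ by (16). Thus $\|U_I-U'\|\lesssim1/M$ for the contraction
$$U'=\Pi_Ie^{i(\alpha+\sigma\omega+\beta(P-p_0))}\,\tilde\Pi_If\,\Pi_I,$$
with $f=e^{i\phi}$ as in Sec. II.

We compare $U'$ with the unitary operator
$$\mathcal U=e^{i(\alpha+\sigma\omega+\beta(-i\partial_x-p_0))}f$$
on the circle. Identify the normalized modes $\cos nx$ and $e^{inx}$ for $n\in I$, and let $1_I$ project onto the latter. In the cosine basis, $f$ has entries $\hat f(n-n')+\hat f(n+n')$, and $\hat f(j)$ is a finite sum of exponentials divided by $j$. The argument for (8) shows that the second term is $\equiv0$ and that $[1_I,f]\equiv0$. Hence, for $0\le z\le\rho$,
$$U'(1-zU')^{-1}\equiv1_I\,\mathcal U(1-z\mathcal U)^{-1}1_I .$$
Both sides have norm at most $1/(1-z)$, so
$$\sum_{t\ge1}z^{t-1}(\operatorname{tr}U'^t-S_t)\prec\frac1{1-z}, \tag{18}$$
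where
$$S_t=\operatorname{tr}(1_I\mathcal U^t)=e^{it(\alpha+\sigma\omega)}c_t(\beta)F_t(\beta),\qquad F_t=\sum_{n\in I}e^{it\beta(n-p_0)}.$$
The $S_t$ are orthogonal over each period of $\alpha$. Integration over periods of $t\beta$ gives
$$\langle|F_t|^2\rangle_w\lesssim M\Big(1+\frac1{t\beta_0}\Big). \tag{19}$$

It remains to control the replacement of $U_I$ by $U'$. Put $\rho'=\rho-1/M$ and $T=1-\rho'U'$. Along the path $U_s=(1-s)\rho'U'+s\rho U_I$, we have $\|U_s\|\le\rho-(1-s)/M$. The resolvent identity therefore gives
$$|\partial_s\operatorname{tr}\log(1-U_s)|\lesssim\frac{\|T^{-1}\|_1}M\Big(1+\frac1{Mk^{-100}+1-s}\Big).$$
Thus $\Psi_I-\operatorname{tr}\log T\prec\|T^{-1}\|_1/M$.

By (18) and (19), each trace $\operatorname{tr}(T+s)^{-1}$ with $s\ge1/M$ has mean square $\prec k^\epsilon M^2$. By (10), so does $\|T^{-1}\|_1$. Integrating (18) up to $z=\rho'$, we obtain
$$\Big\langle\Big|\Psi_I+\sum_{t\ge1}\frac{\rho'^t}tS_t\Big|^2\Big\rangle_w\prec k^\epsilon. \tag{20}$$
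This error is negligible compared with $ML/R\ge k^{10\epsilon}$. We may also replace $v(\alpha,\beta)$ by $v(\bar\alpha,\beta)$ when averaging the sum, at a cost $\prec M^2/R\lesssim1$. Orthogonality in $\alpha$ leaves the expression
$$\sum_{t\ge1}\frac{\rho'^{2t}}{t^2}\iint v(\bar\alpha,\beta)\,G(t\omega)\,|c_t(\beta)F_t(\beta)|^2\,d\alpha\,d\beta. \tag{21}$$

In a grazing zone, (7) and (19) bound this by $O(ML/R)$. Together with (17), this gives
$$\langle\mathcal D[\Psi_Z]\rangle_w\lesssim|Z|L/R\asymp L\sqrt{\lambda_j/k}. \tag{22}$$

In the main zone, $\omega\lesssim k^{-c}$. By (7) and (19), the terms with $t\omega\notin[1/A,A]$ contribute $O(ML/(Ak))+o(ML/k)$. For the other terms, $k^c/A\lesssim t\lesssim AMk^{-10\epsilon}$, so $\rho'^{2t}\to1$.

The function $|F_t|^2/m$ is a Fejér kernel in $t\beta$, with first absolute moment $O(M^{-1}\log M)$. Using (4), the $\beta$ integral of $v|c_tF_t|^2$ is therefore
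$$\frac{2\pi m}t\sum_jv(\bar\alpha,2\pi j/t)\,|c_t(2\pi j/t)|^2+o(M/R).$$
Group the fractions $j/t$ by their reduced denominator $q$. Möbius inversion gives
$$\sum_{(j,q)=1}v(\bar\alpha,2\pi j/q)=\frac{\varphi(q)}{2\pi}\int v\,d\beta+O_\prec(\sup v).$$
Since $t\beta_0\gtrsim k^{c-\epsilon}/A$, the $\beta$ integral equals $mK_t\int v\,d\beta+o(M/R)$.

Now sum over $t$ by parts, using (5) and (7), and let $A\to\infty$. Expression (21) becomes $(\pi/15)\langle m\omega\overline K\rangle_w+o(ML/k)$. Adding the blocks and using (15) and (17), we find for the main zone
$$\Big\langle\mathcal D\Big[\frac1\pi\operatorname{Im}\Psi_Z\Big]\Big\rangle_w=\frac1{30\pi}\Big\langle\int_{n_0}^{u_0}\frac{\Delta}{\kappa(p)}\,\overline K(\gamma(p))\,dp\Big\rangle_w+o(L), \tag{23}$$
where $\gamma_i(p)=2(h_{i+1}-h_i)\kappa(p)$. Here we used that $\overline K$ is uniformly continuous and that $\gamma$ varies by $O(1/M)$ across a block.

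### C. Nearly normal incidence

Bisect $Z=[0,n_0]$ until the pieces have length between $1/2$ and $1$. This writes $\Psi_Z=\sum_I\Xi_I$. Here $\Xi_I$ is the difference in (11), or $\Psi_I$ at the last level. Each $\Xi_I$ belongs to $I$ and is $O_\prec(1)$.

Consider an interval of length $m$. We have $|\partial_a\Psi_I|\lesssim k^{-1}\|(1-\rho U_I)^{-1}\|_1$. By (14) at zero frequency, the mean of $\operatorname{tr}(1+s-\rho U_I)^{-1}$ with weight $w$ is $O(m)$. Estimate (10) now shows that $\partial_a(w\Xi_I)$ has $L^1$ norm $\prec m/k$ for the measure $k^{-2}da\,db$.

Combining this with the supremum bound, a shift of $a$ by $s$ changes $w\Xi_I$ by $O_\prec(sm/k)$ in squared $L^2$ norm. Averaging over $0\le s\le2/\tau_0$ shows that its Fourier mass in $\tau\ge\tau_0$ is $\prec m/(k\tau_0)$.

Take the $O(l)$ intervals of length $m$ at distance $\asymp lm$ from zero, with $l$ dyadic. By (14), their Fourier regions at $\tau\asymp\tau_0$ overlap $O_\prec(1+1/(\tau_0lm^2))$ times. Their sum thus has Fourier mass
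$$\prec\Big(l+\frac1{\tau_0m^2}\Big)\frac m{k\tau_0}\lesssim\frac{n_0}{k\tau_0}+\frac1{k\tau_0^2}$$
in that range. The first interval at each level obeys the same bound.

The integral of $\mathcal D[w\Psi_Z]$ weights the Fourier mass by $G(\tau\Delta)$. Moving $w$ outside $\mathcal D$ costs $O_\prec(1)$ in the seminorm, because $w$ varies by $O(L/k^2)$ in the window. Summing over the logarithmically many $m,l,\tau_0$ gives
$$\langle\mathcal D[\Psi_Z]\rangle_w\prec\frac{n_0L}k+\frac{L^2}k\lesssim Lk^{-\epsilon}. \tag{24}$$

## V. Spectral rigidity

We can now prove the theorem. Apply (12) with $u=u_J$, and split $\Psi$ into zones by (11). The errors have mean square $\prec k^{2/3+c/2}=o(L)$. The exceptional set is harmless, since it has probability $O(k^{-9})$ and all terms are $O_\prec(k^2)$. By (13) and (24), the smooth term and the zone of nearly normal incidence also contribute $o(L)$.

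For the $j$th grazing zone there are $O(k/\lambda_j)$ patches. On each, the ensemble average of a nonnegative function is $\lesssim(\lambda_j/k)\langle\cdot\rangle_w$ for one fixed $w$. By (22), all grazing zones together contribute $O(\delta^{1/4}\sqrt L)$ to the seminorm $\langle\mathcal D\rangle^{1/2}$.

For the main zone, approximate the density on each patch from above and below by functions $w^2$, and apply (23). Substitute $p=\nu\cos\vartheta$. Then
$$\frac{dp}\kappa=-\frac{d\vartheta}{\sqrt b},\qquad|\gamma_i|=2kd_i\sin\vartheta .$$
The omitted angles have measure $O(\sqrt\delta)+o(1)$. Letting $k\to\infty$ and then $\delta\to0$, we obtain
$$\langle\mathcal D[N]\rangle=\Big\langle\frac\Delta{30\pi\sqrt b}\int_0^{\pi/2}\overline K\,d\vartheta\Big\rangle+o(L).$$
The weights $p_{\mathbf e}$ do not depend on the signs of the $e_i$, and $\int_0^{\pi/2}\cos(x\sin\vartheta)\,d\vartheta=\frac\pi2J_0(x)$. By (5), the integral equals $\pi\chi/2$. This is (6), and the theorem is proved. ∎

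We next examine the dependence on the step heights. The Fourier series
$$\frac6{\pi^2}\sum_r\frac{\cos2ry}{r^2}=1-\frac{6y}\pi+\frac{6y^2}{\pi^2}\qquad(0\le y\le\pi)$$
gives $B(x)=1-12|x|/\pi^2+3x^2/\pi^2$ for $|x|\le\pi$. For one step, $\chi=\frac23+\frac13B(kd)$, so
$$\chi=1-\frac{4kd}{\pi^2}+\frac{(kd)^2}{\pi^2}\qquad(kd\le\pi). \tag{25}$$
The slope leaves the Poisson value linearly in the step height. It falls to $1-4/\pi^2\approx0.595$ at $kd=2$, rises again, and tends to $2/3$ as $kd\to\infty$. A step of one third of a wavelength thus already lowers the rigidity by about 40%. This gives an exact form to the sensitivity to small steps reported in [4], and shows that the dependence is not monotonic.

For any $g$, keeping only $r=1$ and the two vectors $\mathbf e$ supported at $i$ yields
$$1-\chi\ge\frac{12}{\pi^2g(g+1)}\,\big(1-J_0(2kd_i)\big).$$
Since $\chi$ is continuous and equals 1 at $\mathbf d=0$, it follows that $\langle\Delta_3\rangle\sim L/15$ if and only if $k\max_i|h_{i+1}-h_i|\to0$. The slope does not depend on the order of the steps, or on their positions as long as these are rationally independent.

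If $k|\mathbf e\cdot\mathbf d|\to\infty$ for every $\mathbf e\ne0$, then
$$\chi\to p_{\mathbf 0}=\frac2{g+1}. \tag{26}$$
This occurs, for example, for heights proportional to $2^i$ with $k^{-1}\ll d_i\ll k^{-2/3}$. By continuity, every slope between $2/(g+1)$ and 1 occurs at genus $g$. Sufficiently many small corners therefore make the slope arbitrarily small, which confirms the trend anticipated in [4]. Relations between the heights change the limit: two equal steps give $7/12$ instead of $1/2$.

In orbit language, the term $(r,\mathbf e)$ describes pairs of parallel families whose lengths differ by $2r\,\mathbf e\cdot\mathbf d\sin\vartheta$, to first order in the heights. Keeping only equal lengths retains the terms with $\mathbf e\cdot\mathbf d=0$. For one step, this strict diagonal approximation misses $B(kd)/3$, which is of order one at the wavelength scale. The correct sum adds parallel families coherently and different directions incoherently. Diffraction adds nothing to it at leading order.

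## VI. Summary and conclusions

We have derived the mean spectral rigidity of shallow staircase billiards directly from the Neumann eigenvalue problem. Equation (2) holds for every genus and for steps ranging from arbitrarily small heights up to order $k^{1/3}$ wavelengths. It describes the whole transition from the Poisson slope to $2/(g+1)$. In this regime it also identifies which orbit pairs must be kept and proves that diffraction is negligible.

The theorem concerns the average over side lengths and steps of fixed relative width. It does not cover individual billiards, steps comparable to the system size, or the saturation plateau. Nor does it cover windows with $L\lesssim k^{2/3}$, including fixed $L$. There the curvature of the phases within a block can no longer be neglected, as (16) shows, and the slope remains to be determined.
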